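\documentclass[english]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{babel}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[authoryear]{natbib}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bnabla}{\boldsymbol{\nabla}}
\newcommand{\bcdot}{\boldsymbol{\cdot}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

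\title{An energy proof of the asymptotic stability\\
of steady flows in two-dimensional\\
exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Guillod's theorem that a steady Navier-Stokes flow in a planar exterior domain attracts all its $L^{2}$-perturbations as soon as it satisfies the energy stability condition. The proof consists of one energy estimate, for the sum of the perturbation and of its translate in time, and of three successive limits. No linear evolution problem is solved, and no semigroup, spectral or Fourier analysis is used.
\end{abstract}

\paragraph{MSC class}
35Q30, 35B35, 76D05

\section{Introduction}

Let $B\subset\mathbb{R}^{2}$ be a bounded simply connected Lipschitz domain. The motion of a viscous fluid filling $\Omega=\mathbb{R}^{2}\setminus\bar{B}$, with a time-independent velocity $\bu^{*}$ prescribed on the boundary, is governed by
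\begin{equation}
\begin{aligned}
\partial_{t}\bu+\bu\bcdot\bnabla\bu & =\Delta\bu-\bnabla p\,,\qquad\qquad & \bnabla\bcdot\bu & =0\,,\\
\bu\big|_{t=0} & =\bu_{0}\,, & \bu\big|_{\partial\Omega} & =\bu^{*}\,.
\end{aligned}
\label{eq:ns-u}
\end{equation}
The question is whether $\bu$ converges for large times to a given steady flow, that is, to a solution of
\begin{align}
\Delta\bar{\bu}-\bnabla\bar{p} & =\bar{\bu}\bcdot\bnabla\bar{\bu}\,, & \bnabla\bcdot\bar{\bu} & =0\,, & \bar{\bu}\big|_{\partial\Omega} & =\bu^{*}\,, & \lim_{|\bx|\to\infty}\bar{\bu} & =\bzero\,.\label{eq:ns-ubar}
\end{align}

For $\bar{\bu}=\bzero$, the decay of the energy goes back to \citet{Masuda} and \citet{BM}. \citet{Guillod} obtained the convergence for every $\bu_{0}-\bar{\bu}\in L_{\sigma}^{2}(\Omega)$ under a single condition on $\bar{\bu}$, recalled below as Hypothesis~\ref{hyp:main}. By an inequality of \citet{Russo}, this condition covers the radial flows of flux $|\Phi|<2\pi$. It fails for the rotating flows, whose stability under small perturbations was studied by other means by \citet{Maekawa} and \citet{Higaki}.

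Guillod's proof adapts the method of \citet{KP}. The linearized operator $\mathcal{L}$ and its adjoint are shown to generate analytic semigroups. The bound $\Vert\mathcal{L}\mathrm{e}^{-t\mathcal{L}}\Vert\leq C/t$ for all $t>0$, its analog for $\mathcal{L}^{*}$, and the density of the range of $\mathcal{L}$ are then used to get the decay of the linear flow and a gradient estimate for the adjoint flow. These are inserted in a Duhamel formula, which is finally averaged in time. For the related three-dimensional problems, the alternatives to this method are Fourier splitting \citep{KPS} and eventual regularity; see \citet{BP} for the latter and for a recent comparison of the three approaches.

The purpose of this note is to prove Guillod's theorem without any of these steps. Let $\bv=\bu-\bar{\bu}$, and let $\ell$ be the limit of the nonincreasing function $\norm{\bv(t)}_{2}$. We look at the quantity
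\[
\norm{\bv(t)+\bv(t+h)}_{2}^{2}\,.
\]
For fixed $h$ and suitable large $t$, it is close to $4\ell^{2}$, because the solution has become slow. For a fixed large $t$ and suitable much larger $h$, it is close to $2\ell^{2}$, because the two terms have become orthogonal. But an energy estimate shows that it is almost nonincreasing in $t$, uniformly in $h$. Hence $4\ell^{2}\leq2\ell^{2}$.

The device of adding an orbit to its own translate is not ours. It comes from the theory of odd nonexpansive maps and semigroups, where \citet{BBR} used it to deduce strong convergence from asymptotic regularity; see also the earlier works of \citet{Bruck} and \citet{Baillon}, and the formulation of \citet{Park}. These results do not apply here, since the Navier-Stokes flow is not odd, and none of them is used. Our observation is that in two dimensions the error caused by the nonlinearity is bounded by the dissipation that remains after time $t$. We are not aware of a previous use of this argument for the Navier-Stokes equations.

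\paragraph{Notations}

We write $(\cdot,\cdot)$ for the scalar product of $L^{2}(\Omega)$ and $\norm{\cdot}_{p}$ for the norm of $L^{p}(\Omega)$. Starting from the set $C_{0,\sigma}^{\infty}(\Omega)$ of divergence-free test fields, the spaces $L_{\sigma}^{2}(\Omega)$, $V=H_{0,\sigma}^{1}(\Omega)$, and $\dot{H}_{0,\sigma}^{1}(\Omega)$ are obtained by completion for the norms $\norm{\bphi}_{2}$, $\norm{\bphi}_{V}=\norm{\bphi}_{2}+\norm{\bnabla\bphi}_{2}$, and $\norm{\bnabla\bphi}_{2}$. The space $V$ consists of all divergence-free fields of $H^{1}(\Omega)$ with zero trace \citep[\S III.4]{Galdi}, so $V=L_{\sigma}^{2}(\Omega)\cap\dot{H}_{0,\sigma}^{1}(\Omega)$. Its dual is $V'$. Finally, $\dot{H}_{\sigma}^{1}(\Omega)$ is the set of divergence-free fields with gradient in $L^{2}(\Omega)$.

\section{Main result}

The steady flow is subject to the following condition \citep[Hypothesis 1]{Guillod}, which we need only on test fields:

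\begin{hyp}\label{hyp:main}
The field $\bar{\bu}\in\dot{H}_{\sigma}^{1}(\Omega)$ solves \eqref{eq:ns-ubar}, and for some $\delta\in[0,1)$,
\[
\bigl(\bphi\bcdot\bnabla\bphi,\bar{\bu}\bigr)\leq\delta\norm{\bnabla\bphi}_{2}^{2}\qquad\text{for all }\bphi\in C_{0,\sigma}^{\infty}(\Omega)\,.
\]
\end{hyp}

Subtracting \eqref{eq:ns-ubar} from \eqref{eq:ns-u}, we find for the perturbation $\bv=\bu-\bar{\bu}$ the system
\begin{equation}
\begin{aligned}
\partial_{t}\bv+\bar{\bu}\bcdot\bnabla\bv+\bv\bcdot\bnabla\bar{\bu}+\bv\bcdot\bnabla\bv & =\Delta\bv-\bnabla q\,,\qquad & \bnabla\bcdot\bv & =0\,,\\
\bv\big|_{t=0} & =\bv_{0}\,, & \bv\big|_{\partial\Omega} & =\bzero\,.
\end{aligned}
\label{eq:ns-v}
\end{equation}

\begin{defn}\label{def:weak}
We call $\bv:[0,\infty)\to L_{\sigma}^{2}(\Omega)$ a weak solution of \eqref{eq:ns-v} if it belongs to $L^{\infty}(0,\infty;L_{\sigma}^{2}(\Omega))\cap L^{2}(0,\infty;\dot{H}_{0,\sigma}^{1}(\Omega))$, if $\bv(0)=\bv_{0}$, and if
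\begin{equation}
\bigl(\bv(t)-\bv(s),\bphi\bigr)+\int_{s}^{t}\Bigl[\bigl(\bnabla\bv,\bnabla\bphi\bigr)+\bigl(\bar{\bu}\bcdot\bnabla\bv+\bv\bcdot\bnabla\bar{\bu}+\bv\bcdot\bnabla\bv,\bphi\bigr)\Bigr]\rd\tau=0\label{eq:weak}
\end{equation}
whenever $0\leq s\leq t$ and $\bphi\in C_{0,\sigma}^{\infty}(\Omega)$.
\end{defn}

This is the definition of \citet{Guillod} restricted to time-independent test fields, so it includes all the solutions considered there. We prove the main theorem of that paper:

\begin{thm}[{\citealp[Theorem 5]{Guillod}}]\label{thm:stability}
Under Hypothesis~\ref{hyp:main}, for any $\bv_{0}\in L_{\sigma}^{2}(\Omega)$, every weak solution $\bv$ of \eqref{eq:ns-v} satisfies
\[
\lim_{t\to\infty}\norm{\bv(t)}_{2}=0\,.
\]
\end{thm}

\begin{rem}
The original statement also assumes an energy inequality. This inequality is automatic, see \eqref{eq:energy}.
\end{rem}

\section{Weak formulation}

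This section contains only the usual two-dimensional preliminaries. Hypothesis~\ref{hyp:main} is assumed from now on. We rely on two textbook facts \citep[Chapter III, Lemmas 3.3 and 1.2]{Temam}. The first is Ladyzhenskaya's inequality,
\begin{equation}
\norm{\bphi}_{4}^{2}\leq\sqrt{2}\norm{\bphi}_{2}\norm{\bnabla\bphi}_{2}\,,\qquad\bphi\in V\,.\label{eq:lady}
\end{equation}
The second is the Lions-Magenes lemma: if $\bw\in L^{2}(0,T;V)$ and $\partial_{t}\bw\in L^{2}(0,T;V')$, then $\bw$ has a representative in $C([0,T];L_{\sigma}^{2}(\Omega))$, for which $\norm{\bw}_{2}^{2}$ is absolutely continuous with derivative $2\langle\partial_{t}\bw,\bw\rangle$.

For $\bv,\bphi\in V$, an integration by parts and \eqref{eq:lady} give
\begin{equation}
\bigl(\bv\bcdot\bnabla\bv,\bv\bigr)=0\,,\qquad\bigl|\bigl(\bv\bcdot\bnabla\bv,\bphi\bigr)\bigr|=\bigl|\bigl(\bv\bcdot\bnabla\bphi,\bv\bigr)\bigr|\leq\sqrt{2}\norm{\bv}_{2}\norm{\bnabla\bv}_{2}\norm{\bnabla\bphi}_{2}\,.\label{eq:nonlinear}
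\end{equation}
After an integration by parts, the linear terms under the integral in \eqref{eq:weak} add up to
\[
a(\bv,\bphi)=\bigl(\bnabla\bv,\bnabla\bphi\bigr)+\bigl(\bar{\bu}\bcdot\bnabla\bv,\bphi\bigr)-\bigl(\bv\bcdot\bnabla\bphi,\bar{\bu}\bigr)\,.
\]
The field $\bar{\bu}$ is bounded outside some disk. On the rest of $\Omega$ it is in $H^{1}$, hence in $L^{4}$. Thus $\bar{\bu}\in L^{4}+L^{\infty}$, so $\norm{\,|\bar{\bu}|\,|\bphi|\,}_{2}\leq C\norm{\bphi}_{V}$ by \eqref{eq:lady}, and
\begin{equation}
\left|a(\bv,\bphi)\right|\leq C\bigl(\norm{\bnabla\bv}_{2}\norm{\bphi}_{V}+\norm{\bv}_{V}\norm{\bnabla\bphi}_{2}\bigr)\,,\qquad\bv,\bphi\in V\,.\label{eq:bounded}
\end{equation}
On test fields $(\bar{\bu}\bcdot\bnabla\bphi,\bphi)=0$, so Hypothesis~\ref{hyp:main} and density yield
\begin{equation}
a(\bphi,\bphi)\geq(1-\delta)\norm{\bnabla\bphi}_{2}^{2}\geq0\,,\qquad\bphi\in V\,.\label{eq:positive}
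\end{equation}

Now let $\bv$ be a weak solution, so that $\bv\in L^{2}(0,T;V)$ for all $T>0$. By \eqref{eq:nonlinear} and \eqref{eq:bounded}, the functional $\bF:\bphi\mapsto-a(\bv,\bphi)-(\bv\bcdot\bnabla\bv,\bphi)$ belongs to $L^{2}(0,T;V')$, and \eqref{eq:weak} states that $\bv(t)-\bv(s)=\int_{s}^{t}\bF\,\rd\tau$ in $V'$. Hence $\partial_{t}\bv\in L^{2}(0,T;V')$, and for almost every time,
\begin{equation}
\langle\partial_{t}\bv,\bphi\rangle+a(\bv,\bphi)+\bigl(\bv\bcdot\bnabla\bv,\bphi\bigr)=0\qquad\text{for all }\bphi\in V\,.\label{eq:evolution}
\end{equation}
The Lions-Magenes lemma applies to $\bv$, which is its own continuous representative because it is continuous in $V'$. The choice $\bphi=\bv$ gives
\begin{equation}
\frac{1}{2}\frac{\rd}{\rd t}\norm{\bv}_{2}^{2}=-a(\bv,\bv)\leq-(1-\delta)\norm{\bnabla\bv}_{2}^{2}\,.\label{eq:energy}
\end{equation}

\section{Asymptotic stability}

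We fix a weak solution $\bv$ and set
\[
M=\norm{\bv_{0}}_{2}\,,\qquad\ell=\lim_{t\to\infty}\norm{\bv(t)}_{2}\,,\qquad D(s)=\int_{s}^{\infty}\norm{\bnabla\bv(\tau)}_{2}^{2}\rd\tau\,.
\]
By \eqref{eq:energy}, the limit $\ell$ exists and $\norm{\bv(t)}_{2}\leq M$. By Definition~\ref{def:weak}, $D(s)\to0$ as $s\to\infty$. The first lemma is the key estimate; what matters is that its error term does not depend on $h$.

\begin{lem}\label{lem:sum}
For all $0\leq s\leq t$ and $h\geq0$,
\[
\norm{\bv(t)+\bv(t+h)}_{2}^{2}\leq\norm{\bv(s)+\bv(s+h)}_{2}^{2}+6MD(s)\,.
\]
\end{lem}

\begin{proof}
Since $a$ does not depend on time, $\bv_{h}=\bv(\cdot+h)$ also satisfies \eqref{eq:evolution}. We add the equations for $\bv$ and $\bv_{h}$ and test with $\bw=\bv+\bv_{h}$. By the Lions-Magenes lemma and \eqref{eq:nonlinear},
\[
\frac{1}{2}\frac{\rd}{\rd t}\norm{\bw}_{2}^{2}+a(\bw,\bw)=-\bigl(\bv\bcdot\bnabla\bv,\bv_{h}\bigr)-\bigl(\bv_{h}\bcdot\bnabla\bv_{h},\bv\bigr)\leq2\sqrt{2}\,M\norm{\bnabla\bv}_{2}\norm{\bnabla\bv_{h}}_{2}\,.
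\]
We drop $a(\bw,\bw)\geq0$ and integrate from $s$ to $t$. The claim follows because $\int_{s}^{t}\norm{\bnabla\bv}_{2}\norm{\bnabla\bv_{h}}_{2}\rd\tau\leq D(s)$ by the Cauchy-Schwarz inequality, and $4\sqrt{2}\leq6$.
\end{proof}

The second lemma selects times at which the solution is both spread out and slow.

\begin{lem}\label{lem:times}
There are times $t_{n}\to\infty$ such that $\bv(t_{n})\rightharpoonup\bzero$ weakly in $L^{2}(\Omega)$ and, for each $h\geq0$,
\[
\lim_{n\to\infty}\bigl(\bv(t_{n}+h),\bv(t_{n})\bigr)=\ell^{2}\,.
\]
\end{lem}

\begin{proof}
As $D(0)<\infty$, we can choose $t_{n}\to\infty$ such that $\bphi_{n}=\bv(t_{n})\in V$ and $\norm{\bnabla\bphi_{n}}_{2}\leq1/n$. The sequence $\bphi_{n}$ is bounded in $L^{2}(\Omega)$ and tends to zero in $L^{4}(\Omega)$ by \eqref{eq:lady}, so it tends weakly to zero in $L^{2}(\Omega)$.

Next we integrate \eqref{eq:evolution} over $(t_{n},t_{n}+h)$ with the fixed test field $\bphi_{n}$. We use \eqref{eq:nonlinear} and \eqref{eq:bounded}, together with $\norm{\bphi_{n}}_{V}\leq M+1$ and $\norm{\bv}_{V}\leq M+\norm{\bnabla\bv}_{2}$. With $C$ depending only on $\bar{\bu}$ and $M$, this gives
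\[
\Bigl|\bigl(\bv(t_{n}+h),\bphi_{n}\bigr)-\norm{\bphi_{n}}_{2}^{2}\Bigr|\leq C\int_{t_{n}}^{t_{n}+h}\Bigl(\norm{\bnabla\bv}_{2}+\frac{1}{n}\Bigr)\rd\tau\leq C\Bigl(\sqrt{hD(t_{n})}+\frac{h}{n}\Bigr)\,.
\]
The right-hand side tends to zero, and $\norm{\bphi_{n}}_{2}^{2}\to\ell^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Fix $s,h\geq0$. By Lemma~\ref{lem:times}, $\norm{\bv(t_{n})+\bv(t_{n}+h)}_{2}^{2}\to4\ell^{2}$, so Lemma~\ref{lem:sum} with $t=t_{n}$ gives
\[
4\ell^{2}\leq\norm{\bv(s)+\bv(s+h)}_{2}^{2}+6MD(s)\,.
\]
This holds for every $h\geq0$, so we may take $h=t_{m}-s$ with $m$ large. Since $(\bv(s),\bv(t_{m}))\to0$ as $m\to\infty$, we obtain
\[
4\ell^{2}\leq\norm{\bv(s)}_{2}^{2}+\ell^{2}+6MD(s)\,.
\]
Letting $s\to\infty$, we arrive at $4\ell^{2}\leq2\ell^{2}$. Therefore $\ell=0$.
\end{proof}

\begin{rem}
Of \eqref{eq:positive}, the decay proof uses only the sign of $a(\bphi,\bphi)$, and only for $\bphi=\bv(t)$ and $\bphi=\bv(t)+\bv(t+h)$. It is thus enough that $a(\bphi,\bphi)\geq0$ on a linear subspace of $V$ containing $\bv(t)$ for almost every $t$. This is the form of the theorem needed for the centrally symmetric flows of \citet[\S3]{Guillod}.
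\end{rem}

\begin{rem}
The limit in \eqref{eq:ns-ubar}, which is also a standing assumption in \citet{Guillod}, served only to bound $\bar{\bu}$ outside a disk. By \citet[Theorem 1]{KPR}, every steady solution in a planar exterior domain with $\bnabla\bar{\bu}\in L^{2}(\Omega)$ is bounded outside a large disk. Theorem~\ref{thm:stability} therefore remains true if this limit is not assumed.
\end{rem}

\end{document}
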